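\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{KMT}{Karlsson--Margulis Theorem}
\newtheorem*{KT}{Kolchin Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\cS{\mathcal S}
\def\cC{\mathcal C}
\def\CAT{{\rm CAT}(0)}
\def\Aut{{\rm Aut}}
\def\SAut{{\rm SAut}}
\def\Out{{\rm Out}}
\def\Inn{{\rm Inn}}
\def\Mod{{\rm Mod}}
\def\Isom{{\rm Isom}}
\def\ad{{\rm ad}}

\begin{document}

\title[Polynomial growth and CAT$(0)$ actions]
{Polynomial growth and actions of ${\rm Aut}(F_n)$ on CAT$(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


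\begin{abstract}
Let $F_n=A\ast B$, with neither factor cyclic. We prove that a polynomially
growing automorphism preserving $A$ and $B$ has zero translation length in
every isometric action of ${\rm Aut}(F_n)$ on a complete CAT$(0)$ space, and
hence is elliptic in every semisimple action. In finite dimensions, each
finitely generated group of such automorphisms has almost fixed points.

If $n\ge 4$, then every isometric action of ${\rm Aut}(F_n)$ on a complete
CAT$(0)$ space of dimension less than $n-1$ has a global fixed point; the
previous bound was $\lfloor 2n/3\rfloor$. The groups of polynomially growing
automorphisms above have finite image under all homomorphisms from
${\rm Aut}(F_n)$ to mapping class groups.
\end{abstract}

\maketitle

\section{Introduction}

Which automorphisms of a free group $F_n$, and which groups of automorphisms,
are forced to have fixed points when $\Aut(F_n)$ acts on a $\CAT$ space? We
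study this question for arbitrary isometric actions on complete spaces.
Parabolic isometries are allowed, and the spaces need not be locally compact.

Given a basis $\{a_1,\dots,a_n\}$, the {\em Nielsen transformations}
$\rho_{ij}$ and $\lambda_{ij}$ send $a_i$ to $a_ia_j$ and $a_ja_i$
respectively, and fix the rest of the basis. Developing an argument of Gersten
\cite{gersten}, Bridson \cite{rhombic} proved that for $n\ge4$ they are elliptic
in every semisimple action of $\Aut(F_n)$ on a complete $\CAT$ space. For
general actions, the corresponding assertion is that the {\em translation
length} $\|g\|=\inf_x d(x,gx)$ vanishes. Bridson proved this for $n\ge 6$, and
Rodenhausen and Wade \cite{RW}, working with proper spaces, proved it for
$n\ge 4$. These arguments rest on relations in centralizers, and they concern
particular automorphisms of linear growth.

We shall see that the conclusion holds for automorphisms of every polynomial
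degree. Recall that $\phi\in\Aut(F_n)$ is {\em polynomially growing} if, for
each $w\in F_n$, the cyclically reduced length of $\phi^k(w)$ is bounded by a
polynomial in $k$.

\begin{theorem}\label{t:elements}
Let $F_n=A\ast B$, where neither $A$ nor $B$ is cyclic, and let
$\phi\in\Aut(F_n)$ be a polynomially growing automorphism with $\phi(A)=A$ and
$\phi(B)=B$. Then $\|\phi\|=0$ in every action of $\Aut(F_n)$ by isometries on a
complete $\CAT$ space. In particular, $\phi$ has a fixed point if the action is
semisimple.
\end{theorem}

Such decompositions exist exactly when $n\ge4$, and then every Nielsen
transformation preserves one. A typical new example is
$[a_2\mapsto a_2a_1,\ a_3\mapsto a_3a_2]$ in $\Aut(F_5)$, which grows
quadratically. Neither hypothesis can simply be deleted. An automorphism of $A$
whose action on homology has an eigenvalue off the unit circle has positive
translation length on the symmetric space of ${\rm GL}(n,\R)$, and Nielsen
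transformations can be hyperbolic when $n=3$ (\cite{rhombic}, Section 6).

For applications one needs to control subgroups as well as elements. A group $H$
of isometries of $X$ has {\em almost fixed points} if, for every finite
$F\subset H$ and every $\e>0$, some point of $X$ is moved at most $\e$ by each
element of $F$. This does not follow from the vanishing of translation lengths:
an example of Bass, recalled in \cite{schill}, shows that it can fail for a
finitely generated group of elliptic isometries of $\R^4$.

\begin{theorem}\label{t:groups}
With $A$ and $B$ as above, let $H<\Aut(A)\times\Aut(B)$ be a finitely generated
group of polynomially growing automorphisms. Then $H$ has almost fixed points in
every action of $\Aut(F_n)$ by isometries on a finite-dimensional complete
$\CAT$ space $X$. If $X$ is a polyhedral complex with finitely many isometry
types of cells and the action is cellular, then $H$ fixes a point.
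\end{theorem}

Both theorems extend to actions of subgroups of finite index (Section
\ref{s:index}). By the {\em dimension} of $X$ we mean the supremum of the
covering dimensions of its compact subsets \cite{kleiner}, which is at most the
covering dimension of $X$.

Our main application concerns global fixed points. Varghese \cite{varghese} and
Bridson \cite{helly} used Helly-type theorems to show that $\Aut(F_n)$ fixes a
point of every complete $\CAT$ space of small dimension on which it acts. The
best bound in the literature is that of \cite{helly}, which requires
$\dim X<\lfloor 2n/3\rfloor$. In the range $\dim X<n-2$, Ye \cite{ye} obtained
fixed points for individual Nielsen transformations. The following theorem
improves on these results for every $n\ge4$. Here $\SAut(F_n)$ is the subgroup
of index $2$ generated by the Nielsen transformations.

\begin{theorem}\label{t:global}
If $n\ge4$, then every action of $\SAut(F_n)$, $\Aut(F_n)$ or $\Out(F_n)$ by
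isometries on a complete $\CAT$ space of dimension less than $n-1$ has a global
fixed point.
\end{theorem}

For even $n$, this also improves by one the bound given in \cite{helly} for the
quotient ${\rm SL}(n,\Z)$.

Bridson deduced from his theorem that homomorphisms to mapping class groups take
powers of Nielsen transformations to roots of multi-twists (\cite{rhombic},
Corollary 1.2). It turns out that these multi-twists are always trivial. Let $S$
be an orientable surface of finite type with empty boundary and negative Euler
characteristic.

\begin{theorem}\label{t:mcg}
Let $n\ge4$, let $\G<\Aut(F_n)$ have finite index, and let $f:\G\to\Mod(S)$ be a
homomorphism. Then $f(H\cap\G)$ is finite for every $H$ as in Theorem
\ref{t:groups}. In particular, the powers of Nielsen transformations that lie in
$\G$ have images of finite order.
\end{theorem}

All four proofs start from one observation. If $K$ is generated by part of a
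basis, and $b,c$ are two further basis elements, then $K$ acts on $F_n$ by
multiplying $b$ on the right, and also by multiplying $c$ on the right. These
two copies of $K$ in $\Aut(F_n)$ commute, and each is conjugate to the diagonal.
But non-positive curvature tends to make commuting groups act in orthogonal
directions, so the diagonal ought to move points $\sqrt2$ times as far. We make
this precise in Lemma \ref{l:pyth} and Proposition \ref{p:add}, and then use the
Kolchin theorem of Bestvina, Feighn and Handel \cite{BFH} to reach general
polynomially growing automorphisms. The same configuration of subgroups
underlies Formanek and Procesi's proof that $\Aut(F_n)$ is not linear \cite{FP}
(see \cite{AG} for recent work on linear representations), and Brendle and
Hamidi-Tehrani \cite{BHT} studied it as an obstruction to embeddings in mapping
class groups.

We do not know whether the invariant decomposition in Theorem \ref{t:elements}
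is needed once $n\ge4$, nor whether the bound in Theorem \ref{t:global} is
optimal. We also leave open whether, for $n\ge4$, all semisimple actions of
$\Aut(F_n)$ have global fixed points, and whether all of its homomorphisms to
mapping class groups have finite image (\cite{BV}, Question 16).

\section{Commuting isometries and horoballs}

We refer to \cite{BH} for standard facts about $\CAT$ spaces. All actions are by
isometries. Let $X$ be a complete $\CAT$ space with basepoint $x_0$, and for
$g\in\Isom(X)$ put $|g|=d(x_0,gx_0)$. Then $|gh|\le|g|+|h|$, $|g^{-1}|=|g|$ and
\begin{equation}\label{e:stable}
\|g\|=\lim_{k\to\infty}|g^k|/k .
\end{equation}
(The limit is at most $\|g\|$ by the triangle inequality. For the reverse
inequality, consider the midpoint of $[x,gx]$ to see that $2\|g\|\le\|g^2\|$,
and iterate.) Hence $\|g^k\|=k\|g\|$ for $k>0$, and $\|gh\|\le\|g\|+\|h\|$ if
$g$ and $h$ commute.

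The following special case of \cite{KM}, Theorem 2.1, provides a substitute for
the axis of a hyperbolic isometry.

\begin{KMT}
If $\|g\|=\ell>0$, then there is a geodesic ray $\sigma$ issuing from $x_0$ such
that $d(g^kx_0,\sigma(k\ell))=o(k)$.
\end{KMT}

For $P<\Isom(X)$, let $P^0$ be the subgroup generated by $[P,P]$ and the
elements of $P$ that have zero translation length. In the next lemma it is
important that $P$ is not required to commute with $g$.

\begin{lemma}\label{l:pyth}
Suppose that $\|g\|=\ell>0$, and let $(g_k)$ be a sequence of isometries with
$d(g_kx_0,g^kx_0)=o(k)$. If $P<\Isom(X)$ commutes with every $g_k$, then for
every sequence $(h_k)$ in $P^0$,
$$|g_kh_k|\ \ge\ \sqrt{k^2\ell^2+|h_k|^2}\ -\ o(k).$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the ray above, let $y_k=\sigma(k\ell)$ and let
$\e_k=d(y_k,g_kx_0)$, so $\e_k=o(k)$. For $h\in P$ we have
$d(g_kx_0,hg_kx_0)=|h|$, and therefore
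\begin{equation}\label{e:track}
|h|-2\e_k\ \le\ d(y_k,hy_k)\ \le\ |h|+2\e_k .
\end{equation}
Thus the convex function $t\mapsto d(\sigma(t),h\sigma(t))$ is sublinear, hence
bounded, and $P$ fixes $\sigma(\infty)$. Let $f_\sigma$ be the Busemann function
with $f_\sigma(\sigma(t))=-t$. For $h\in P$ the difference
$f_\sigma\circ h-f_\sigma$ is a constant $\chi(h)$. The map $\chi:P\to\R$ is a
homomorphism, and $|\chi(h)|\le\|h\|$ because $f_\sigma$ is $1$-Lipschitz. So
$\chi$ vanishes on $P^0$.

It follows that $h_ky_k$ lies in the horoball $\{f_\sigma\le-k\ell\}$. This is a
closed convex set whose nearest point to $x_0$ is $y_k$, so by \cite{BH},
II.2.4,
$$d(x_0,h_ky_k)^2\ \ge\ k^2\ell^2+d(y_k,h_ky_k)^2 .$$
Now $|g_kh_k|=d(x_0,h_kg_kx_0)\ge d(x_0,h_ky_k)-\e_k$. Together with
\eqref{e:track}, this gives the required inequality with error at most $3\e_k$.
\end{proof}

\subsection{Subgroups of finite index}\label{s:index}
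An action on $X$ of a subgroup $\G<G$ of index $r$ induces an action of $G$ on
$X^r$, and the projection of $X^r$ to one of its factors is $\G$-equivariant
(cf.~\cite{rhombic}, Section 2.1). This projection does not increase distances.
So an element of $\G$ with zero translation length on $X^r$ has zero translation
length on $X$, and a subgroup of $\G$ with almost fixed points in $X^r$ has
almost fixed points in $X$. If $X$ is finite-dimensional then so is $X^r$.

\section{Root groups and the Kolchin theorem}

{\em Conventions:} From now on $n\ge4$. Automorphisms act on the left,
$[g,h]=ghg^{-1}h^{-1}$, and $\ad_w\in\Aut(F_n)$ is the map $u\mapsto wuw^{-1}$.
For distinct $i,j,k$ one then has
\begin{equation}\label{e:comm}
\rho_{ik}=[\rho_{ij}^{-1},\rho_{jk}],\qquad
\lambda_{ik}=[\lambda_{ij}^{-1},\lambda_{jk}].
\end{equation}
When a decomposition $F_n=K\ast J$ has been specified, we regard $\Aut(K)$ as a
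subgroup of $\Aut(F_n)$ acting trivially on $J$. We write $\iota_w\in\Inn(K)$
for the automorphism that conjugates $K$ by $w\in K$ and fixes $J$.

\smallskip

Fix such a decomposition and a basis $\mathcal B$ of $J$. For $b\in\mathcal B$
and $w\in K$, define
$$R^b_w:\ b\mapsto bw,\qquad\qquad L^b_w:\ b\mapsto w^{-1}b,$$
where both maps fix $K$ and the other elements of $\mathcal B$. Then $R^b$ and
$L^b$ are homomorphisms $K\to\Aut(F_n)$. Their images, for all choices of $K$,
$J$, $\mathcal B$ and $b$, will be called {\em root groups}, and the {\em rank}
of a root group is the rank of $K$. Replacing $b$ by $b^{-1}$ in $\mathcal B$
interchanges $L^b$ and $R^b$.

The groups $\ad(K)$, $R^b(K)$ and $L^b(K)$, for $b\in\mathcal B$, commute with
one another. If $\theta\in\Aut(K)$ then
$\theta R^b_w\theta^{-1}=R^b_{\theta(w)}$, and likewise for $L^b$.

\begin{lemma}\label{l:conj}
Let $b,c_1,\dots,c_r\in\mathcal B$ be distinct and let $c\in\mathcal B$. Each of
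the homomorphisms
$$R^c,\qquad L^c,\qquad w\mapsto R^b_wR^{c_1}_w\cdots R^{c_r}_w,\qquad
w\mapsto R^b_w\,\ad_w$$
has the form $w\mapsto\tau R^b_w\tau^{-1}$, where $\tau\in\Aut(F_n)$ does not
depend on $w$. Moreover, there are $\tau_1,\dots,\tau_s\in\Aut(F_n)$ and signs
$\eta_j=\pm1$ such that
\begin{equation}\label{e:inner}
\iota_w=\prod_{j=1}^s\tau_j(R^b_w)^{\eta_j}\tau_j^{-1}
\qquad\text{for all }w\in K.
\end{equation}
\end{lemma}

\begin{proof}
For the first two homomorphisms, take $\tau$ to be a signed permutation of
$\mathcal B$. For the third, let $\tau$ send each $c_i$ to $c_ib^{-1}$, fixing
$K$ and the rest of $\mathcal B$; then
$\tau R^b_w\tau^{-1}(c_i)=\tau(c_ibw)=c_iw$. For the fourth, take
$\tau=\ad_b^{-1}$ and use $R^b_w\,\ad_b=\ad_{bw}R^b_w$. The last assertion now
follows from the identity
\begin{equation}\label{e:iota}
\iota_w=\ad_w\prod_{c\in\mathcal B}L^c_wR^c_w ,
\end{equation}
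which one checks on $K$ and on $\mathcal B$.
\end{proof}

An automorphism of a free group, or its outer class, is called {\em unipotent}
if it is polynomially growing and acts unipotently on the abelianization. This
property passes to restrictions to invariant free factors. Every group of
polynomially growing automorphisms has a subgroup of finite index consisting of
unipotent ones. Indeed the eigenvalues on homology have modulus at most $1$, so
they are roots of unity by Kronecker's theorem, and an integer matrix congruent
to the identity mod $3$ has no non-trivial root of unity as an eigenvalue.

We need Theorem 1.1 of \cite{BFH} in the following form.

\begin{KT}
Let $K$ be a free group of finite rank at least $2$, and let $H<\Out(K)$ be a
finitely generated group of unipotent elements. There is a finite graph $\Theta$
with $\pi_1\Theta=K$ and edges $E_1,\dots,E_r$, such that each element of $H$ is
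represented by a map $\Theta\to\Theta$ that fixes the vertices and sends each
$E_i$ to a path $u_iE_iv_i$, where $u_i$ and $v_i$ are (possibly trivial) closed
paths using only $E_1,\dots,E_{i-1}$.
\end{KT}

\begin{lemma}\label{l:split}
For $K$ and $H$ as in the Kolchin Theorem, there is a decomposition
$K=K_1\ast K_2$ with non-trivial factors such that one of the following holds:
\begin{enumerate}
\item each element of $H$ has a representative preserving $K_1$ and $K_2$;
\item $K_2=\langle b\rangle$, and each element of $H$ has a representative that
preserves $K_1$ and sends $b$ into $K_1bK_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take the paths $u_i,v_i$ to be reduced. A reduced closed path based in
the core of $\Theta$ stays in the core, so we may assume that $\Theta$ has no
vertices of valence one. Let $E=E_r$, and base $\Theta$ at the initial vertex of
$E$. Delete the interior of $E$, and let $K_1$ be the fundamental group of the
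component that contains the basepoint. No component is a tree. Each of our maps
$f$ restricts to a homotopy equivalence of each component, since its triangular
form allows one to invert it edge by edge.

If $E$ separates, let $K_2$ be the fundamental group of the other component,
transported along $E$. Then $f_*(K_1)=K_1$ and $f_*(K_2)=u_rK_2u_r^{-1}$ with
$u_r\in K_1$, so (1) holds. Otherwise, let $b$ be a loop consisting of $E$
followed by a path that avoids $E$. Then $f_*(b)\in K_1bK_1$, so (2) holds.
\end{proof}

We shall use the same induction three times, so we state it abstractly.

\begin{proposition}\label{p:induct}
Let $\cS$ be a set of subgroups of $\Aut(F_n)$ that contains the trivial group
and satisfies the following conditions.
\begin{enumerate}
\item[(S1)] $\cS$ is closed under passage to subgroups and to overgroups of
finite index.
\item[(S2)] If $Q_1,Q_2\in\cS$ commute, then $Q_1Q_2\in\cS$.
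\item[(S3)] If $Q\in\cS$ normalizes a root group $N$ of rank at most $n-2$, then
$NQ\in\cS$.
\item[(S4)] If $F_n=K\ast J$, where $K$ has rank at most $n-2$, and
$Q<\Aut(K)$ belongs to $\cS$, then $\Inn(K)Q\in\cS$.
\end{enumerate}
If $F_n=A\ast B$ with neither factor cyclic, then $\cS$ contains every finitely
generated subgroup of $\Aut(A)\times\Aut(B)$ that consists of polynomially
growing automorphisms.
\end{proposition}

\begin{proof}
Both $A$ and $B$ have rank at most $n-2$, and a subgroup of
$\Aut(A)\times\Aut(B)$ lies in the product of its projections. By (S1) and (S2),
it therefore suffices to prove the following: if $F_n=K\ast J$ with $K$ of rank
at most $n-2$, then every finitely generated group $H<\Aut(K)$ of unipotent
automorphisms belongs to $\cS$.

We argue by induction on the rank of $K$. In rank one $H$ is trivial. In higher
rank, apply Lemma \ref{l:split} to the image of $H$ in $\Out(K)$. Replace each
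member of a finite generating set of $H$ by the representative that the lemma
provides, and let $H'$ be the group that these representatives generate. Then
$H'$ consists of unipotent automorphisms and $H\subset\Inn(K)H'$. By (S4) and
(S1), it is enough to show that $H'\in\cS$.

Let $H_1<\Aut(K_1)$ be the restriction of $H'$, acting trivially on $K_2\ast J$.
By induction, $H_1\in\cS$. In case (1) we obtain $H_2\in\cS$ in the same way,
and $H'\subset H_1H_2$, which is in $\cS$ by (S2). In case (2) we have
$H'\subset R^b(K_1)L^b(K_1)H_1$, which is in $\cS$ by two applications of (S3).
\end{proof}

\section{Automorphisms with zero translation length}

In this section $\Aut(F_n)$ acts on an arbitrary complete $\CAT$ space. The
first lemma is essentially the result of \cite{rhombic} and \cite{RW} quoted in
the introduction. We include a proof because we need it for all complete spaces.

\begin{lemma}\label{l:nielsen}
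Nielsen transformations have zero translation length.
\end{lemma}

\begin{proof}
They are all conjugate, so they have a common translation length $\ell$. Suppose
$\ell>0$. The group $P=\langle\rho_{34},\rho_{42}\rangle$ commutes with
$g=\rho_{12}$, and $\rho_{32}\in[P,P]$ by \eqref{e:comm}. Lemma \ref{l:pyth},
with $g_k=g^k$ and $h_k=\rho_{32}^k$, gives
$\|\rho_{12}\rho_{32}\|\ge\sqrt2\,\ell$. But $\rho_{12}\rho_{32}$ is conjugate to
$\rho_{12}$, by Lemma \ref{l:conj}.
\end{proof}

For semisimple actions, with $\psi=1$ and rank at most $n-3$, the next statement
is Proposition 3.2 of \cite{rhombic}. It is the freedom to vary $\psi$ that
allows us to raise the degree of growth.

\begin{proposition}\label{p:root}
Let $N$ be a root group of rank at most $n-2$. If $\psi\in\Aut(F_n)$ normalizes
$N$ and $\|\psi\|=0$, then $\|g\|=0$ for every $g\in N\psi$.
\end{proposition}

\begin{proof}
Write $N=R^b(K)$. The bound on the rank allows us to choose $c\in\mathcal B$
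distinct from $b$. Suppose that $\|g\|=\ell>0$. We have $g^k=R^b_{w_k}\psi^k$
for some $w_k\in K$. Put $g_k=R^b_{w_k}$ and $h_k=R^c_{w_k}$. Then
$$d(g_kx_0,g^kx_0)=|\psi^k|=o(k),$$
so $|g_k|=k\ell+o(k)$. By Lemma \ref{l:conj}, both $h_k$ and $g_kh_k$ are
conjugates of $g_k$ by elements that do not depend on $k$. Hence
$$|h_k|=k\ell+o(k)\qquad\text{and}\qquad|g_kh_k|=k\ell+o(k).$$
On the other hand, $P=R^c(K)$ commutes with every $g_k$. It is generated by
Nielsen transformations, so $P=P^0$ by Lemma \ref{l:nielsen}. Lemma \ref{l:pyth}
now gives $|g_kh_k|\ge\sqrt2\,k\ell-o(k)$, a contradiction.
\end{proof}

\noindent{\em Proof of Theorem \ref{t:elements}.}
Let $\cS$ be the set of subgroups all of whose elements have zero translation
length. Conditions (S1) and (S2) follow from \eqref{e:stable}, and (S3) is
Proposition \ref{p:root}.

For (S4), take $u\in K$ and $\theta\in\Aut(K)$ with $\|\theta\|=0$. Setting
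$w_k=u\,\theta(u)\cdots\theta^{k-1}(u)$, we have
$$(R^b_u\theta)^k=R^b_{w_k}\theta^k\qquad\text{and}\qquad
(\iota_u\theta)^k=\iota_{w_k}\theta^k .$$
Proposition \ref{p:root} gives $\|R^b_u\theta\|=0$, so $|R^b_{w_k}|=o(k)$ by the
first identity. Then $|\iota_{w_k}|=o(k)$ by \eqref{e:inner}, and the second
identity gives $\|\iota_u\theta\|=0$. Thus Proposition \ref{p:induct} applies,
and $\langle\phi\rangle\in\cS$. \qed

\section{Subgroups with almost fixed points}

We need two elementary properties of dimension for complete $\CAT$ spaces. An
ultralimit of spaces of dimension at most $d$ has dimension at most $d$, and
$\dim(Y\times\R)=\dim Y+1$; see \cite{kleiner} and \cite{CL}, Section 2.1.

We also need a theorem of Caprace and Lytchak. A family of sets is {\em
filtering} if the intersection of any two members contains a member. Suppose
that a filtering family of non-empty closed convex subsets of a
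finite-dimensional complete $\CAT$ space has empty intersection. By \cite{CL},
Theorem 1.1 and Proposition 2.1, the intersection of their boundaries is then
non-empty and finite-dimensional, with intrinsic radius at most $\pi/2$. By
\cite{BL}, Proposition 1.4, it contains a point fixed by all of its isometries.
We record the consequence.

\begin{proposition}\label{p:CL}
Let $H$ act on a finite-dimensional complete $\CAT$ space $Z$, fixing no point
of $\partial Z$. Then every $H$-invariant filtering family of non-empty closed
convex subsets of $Z$ has non-empty intersection.
\end{proposition}

\noindent{\em Notation:} The {\em energy} of a finite list
$\mathbf g=(g_1,\dots,g_r)$ of isometries of $X$ is
$$e_X(\mathbf g)=\inf_{x\in X}\ \sum_{i=1}^r d(x,g_ix)^2 .$$
It is invariant under simultaneous conjugation. It is also unchanged if $X$ is
replaced by a non-empty invariant convex subset, since projection to the closure
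of that subset is equivariant and does not increase distances. A group has
almost fixed points if and only if all finite lists of its elements have zero
energy. For a finitely generated group it suffices to check one generating list.

\smallskip

The next lemma removes fixed points at infinity without changing any energies.
Lowering the dimension by passing to a limit along a ray is a known device; see
for example \cite{HIJKW}, Lemmas 2.1 and 2.2. What matters here is that energies
are preserved exactly, because the conjugating elements of Lemma \ref{l:conj}
will not act on the limit.

\begin{lemma}\label{l:reduce}
Let $H$ act on a finite-dimensional complete $\CAT$ space $X$. There exist a
homomorphism $t:H\to\R^m$, for some $m\ge0$, and an action of $H$ on a
finite-dimensional complete $\CAT$ space $Z$ with no fixed point in
$\partial Z$, such that for every finite list $\mathbf g$ in $H$,
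$$e_X(\mathbf g)=e_Z(\mathbf g)+\sum_i|t(g_i)|^2 .$$
\end{lemma}

\begin{proof}
We use induction on $\dim X$. If $H$ fixes no point of $\partial X$, as happens
when $\dim X=0$, take $Z=X$ and $m=0$. Suppose that $H$ fixes
$\xi\in\partial X$, and let $\sigma_x$ be the ray from $x$ to $\xi$. Then
$h\sigma_x=\sigma_{hx}$ for $h\in H$, and
$d(\sigma_x(s),\sigma_y(s))\le d(x,y)$ for all $s\ge0$. So $H$ acts on the
ultralimit $X_\omega$ of the pointed spaces $(X,\sigma_{x_0}(k))$.

Each $x\in X$ determines a geodesic line
$\bar\sigma_x(s)=\lim_\omega\sigma_x(k+s)$ in $X_\omega$, and
$$h\bar\sigma_x=\bar\sigma_{hx},\qquad
d(\bar\sigma_x(s),\bar\sigma_y(s))\le d(x,y)\quad\text{for all }s\in\R .$$
Thus $H$ preserves the union $W$ of the lines parallel to $\bar\sigma_{x_0}$,
and it preserves their orientation. By \cite{BH}, II.2.14, this closed convex
set splits as $X_1\times\R$. The action respects the splitting and is by
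translations on $\R$.

The map $x\mapsto\bar\sigma_x(0)$ from $X$ to $W$ is equivariant and
$1$-Lipschitz, so $e_W\le e_X$. Displacements in $X_\omega$ are limits of
displacements in $X$, so $e_W\ge e_X$. Since $\dim X_1<\dim X$, we can finish by
applying the inductive hypothesis to $X_1$.
\end{proof}

\begin{lemma}\label{l:ext}
Let $H$ act on a finite-dimensional complete $\CAT$ space $X$, and let $N$ be a
normal subgroup with almost fixed points. If $H/N$ is finite, or if $H=NQ$ where
$Q$ has almost fixed points, then $H$ has almost fixed points.
\end{lemma}

\begin{proof}
Take $t$ and $Z$ as in Lemma \ref{l:reduce}. Lists in $N$ have zero energy, so
$t(N)=0$ and the sets
$$\{z\in Z\mid d(z,gz)\le\e\text{ for all }g\in F\}\qquad
(F\subset N\text{ finite},\ \e>0)$$
are non-empty. They form an $H$-invariant filtering family of closed convex
sets. By Proposition \ref{p:CL} their intersection, the fixed set $Z^N$, is
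non-empty. Let $H$ act on $Y=Z^N\times\R^m$, translating the second factor by
$t$. Then $e_Y=e_X$, and $N$ acts trivially on $Y$.

If $H/N$ is finite, then $H$ fixes a point of $Y$. If $H=NQ$, then each list in
$H$ acts on $Y$ in the same way as a list in $Q$. In both cases all energies
vanish.
\end{proof}

The middle part of the following proof is adapted from the proof of Monod's
splitting theorem \cite{monod}.

\begin{proposition}\label{p:add}
Let $X$ be a finite-dimensional complete $\CAT$ space. Let
$\mathbf p=(p_1,\dots,p_r)$ and $\mathbf q=(q_1,\dots,q_r)$ be lists of
isometries with $[p_i,q_j]=1$ and $\|p_i\|=0$ for all $i,j$. Then
$$e_X(p_1q_1,\dots,p_rq_r)\ \ge\ e_X(\mathbf p)+e_X(\mathbf q).$$
\end{proposition}

\begin{proof}
Let $P$ and $Q$ be the groups generated by the two lists, and apply Lemma
\ref{l:reduce} to $H=PQ$. Since $e_X(p_i)=\|p_i\|^2=0$, we have $t(p_i)=0$ and
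$t(p_iq_i)=t(q_i)$. So it suffices to prove the inequality in $Z$.

Call a subset of $Z$ {\em minimal} if it is minimal among the non-empty closed
convex $P$-invariant subsets. To see that one exists, let $C_0$ be a non-empty
closed sublevel set of $z\mapsto\max_id(z,q_iz)$. It is convex and
$P$-invariant, and $Q$ fixes $\partial C_0$ pointwise. As $H$ has no fixed point
in $\partial Z$, the group $P$ has none in $\partial C_0$. Proposition
\ref{p:CL} and Zorn's lemma now provide a minimal set $C\subset C_0$.

A continuous convex $P$-invariant function is constant on each minimal set. So
if $C'$ and $C''$ are minimal, then the distance to either is constant on the
other. By the Sandwich Lemma (\cite{BH}, II.2.12), their convex hull is a product
$C'\times[0,a]$, with $C'=C'\times\{0\}$ and $C''=C'\times\{a\}$. The group $P$
acts on the first factor only, so every slice $C'\times\{s\}$ is minimal. It
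follows that the union $U$ of all minimal sets is convex. It is $H$-invariant,
because $Q$ permutes the minimal sets. It also follows that every minimal set
has boundary $\partial C$, in which $P$ has no fixed point.

Let $C'$ be minimal, let $q\in Q$, and consider the product $C'\times[0,a]$
spanned by $C'$ and $qC'$. We have $q(z,0)=(\bar qz,a)$, where $\bar q$ is an
isometry of $C'$ that commutes with $P$. Its displacement function is convex and
$P$-invariant, hence constant. If the constant were positive, then $\bar q$
would be hyperbolic and $P$ would fix the endpoints of its axes. So $\bar q$ is
the identity, and therefore
$$d(z,pqz)^2=d(z,pz)^2+d(z,qz)^2\qquad\text{for all }z\in U,\ p\in P,\ q\in Q.$$
Sum over the pairs $(p_i,q_i)$ and take the infimum over $z\in U$. The left side
gives $e_Z(p_1q_1,\dots,p_rq_r)$, and the right side is at least
$e_Z(\mathbf p)+e_Z(\mathbf q)$.
\end{proof}

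\begin{corollary}\label{c:root}
Let $\Aut(F_n)$ act on a finite-dimensional complete $\CAT$ space $X$. Then
every root group of rank at most $n-2$ has almost fixed points, and so does
$\ad(K)$ for every proper free factor $K<F_n$.
\end{corollary}

\begin{proof}
Let $s_1,\dots,s_r$ be a basis of $K$ and put $p_i=R^b_{s_i}$. Then $\|p_i\|=0$
by Lemma \ref{l:nielsen}. For the root group $R^c(K)$, choose $b\neq c$ and put
$q_i=R^c_{s_i}$. For $\ad(K)$, put $q_i=\ad_{s_i}$. In each case Lemma
\ref{l:conj} shows that the list $(p_iq_i)$ is conjugate to $\mathbf p$. So
Proposition \ref{p:add} gives
$e_X(\mathbf p)\ge e_X(\mathbf p)+e_X(\mathbf q)$, that is, $e_X(\mathbf q)=0$.
\end{proof}

\noindent{\em Proof of Theorem \ref{t:groups}.}
Let $\cS$ be the set of subgroups that have almost fixed points. Conditions (S1)
and (S2) follow from Lemma \ref{l:ext}, and (S3) follows from that lemma and
Corollary \ref{c:root}. In the setting of (S4), the identity \eqref{e:iota}
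places $\Inn(K)$ in a product of commuting groups covered by Corollary
\ref{c:root}. So $\Inn(K)\in\cS$, and Lemma \ref{l:ext} gives (S4). By
Proposition \ref{p:induct}, $H$ has almost fixed points.

Now let $X$ be a polyhedral complex with finitely many isometry types of cells,
and consider its second barycentric subdivision. The barycentric coordinates are
uniformly Lipschitz, and at each point one of them is at least $1/(\dim X+1)$.
So there is $\e>0$ such that every closed $\e$-ball lies in the open star of a
vertex. Choose a point $x$ that is moved at most $\e$ by each member $h$ of a
finite generating set of $H$, and a vertex $v$ whose open star contains the
$\e$-ball about $x$. The open stars of $v$ and $hv$ both contain $hx$, so these
vertices are equal or adjacent. Adjacent vertices are barycentres of cells of
different dimensions in the first subdivision, so $hv=v$. \qed

\section{Global fixed points in dimension less than $n-1$}

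Helly-type theorems are usually applied to fixed-point sets, as in \cite{farb},
\cite{varghese} and \cite{helly}. We shall apply them instead to the closed
convex sets
$$D_\e(g)=\{x\in X\mid d(x,gx)\le\e\}.$$
The following lemma is the geometric content of Bridson's Bootstrap Lemma
\cite{helly}. We give a proof to make it clear that only the dimension of
compact subsets is involved.

\begin{lemma}\label{l:helly}
Let $\cC_1,\dots,\cC_r$ be indexed families of non-empty closed convex subsets
of a complete $\CAT$ space $X$, where $\cC_i$ has $k_i+1$ members and
$\dim X<k_1+\dots+k_r$. Suppose that, whenever one member is deleted from each
family, all of the remaining sets have a point in common. Then for some $i$ the
members of $\cC_i$ have a point in common.
\end{lemma}

\begin{proof}
Let $\Delta_i$ be the simplex of probability vectors indexed by $\cC_i$, and let
$\Delta=\prod_i\Delta_i$. Each member $C$ of each family determines a facet
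$\Delta_C$, on which the $C$-coordinate vanishes. To a face $\tau$ of $\Delta$
assign the intersection $X_\tau$ of those $C$ with $\tau\subset\Delta_C$, taking
$X_\Delta=X$. These convex sets are non-empty by hypothesis, hence contractible,
and they increase with $\tau$. By induction over the faces, we obtain a
continuous map $f:\Delta\to X$ with $f(\tau)\subset X_\tau$. In particular,
$f(\Delta_C)\subset C$.

If the conclusion fails, then normalizing the vectors $(d(x,C))_{C\in\cC_i}$
defines a continuous map $g:X\to\Delta$. The composite $gf$ sends each facet into
itself, so on the sphere $\partial\Delta$ it is homotopic to the identity. But
$f(\Delta)$ is compact, of dimension at most $\dim\partial\Delta$. So
$g:f(\partial\Delta)\to\partial\Delta$ extends to a map
$f(\Delta)\to\partial\Delta$ (\cite{HW}, Theorem VI.4). Composing with $f$, we
see that $gf:\partial\Delta\to\partial\Delta$ is null-homotopic, a
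contradiction.
\end{proof}

Given an ordered basis $(a_1,\dots,a_n)$, put $K_i=\langle a_1,\dots,a_i\rangle$
and define
$$T_1=1,\qquad T_{i+1}=R^{a_{i+1}}(K_i)\,L^{a_{i+1}}(K_i)\,T_i .$$
In each product, every factor is normalized by those to its right. The {\em
triangular group} $T_n$ contains $\rho_{ij}$ and $\lambda_{ij}$ for all $i>j$.
Its last two root groups have rank $n-1$, so Corollary \ref{c:root} does not
apply to them.

\begin{lemma}\label{l:tri}
If $\SAut(F_n)$ acts on a complete $\CAT$ space $X$ with $\dim X<2n-4$, then the
triangular group of every ordered basis has almost fixed points.
\end{lemma}

\begin{proof}
By Corollary \ref{c:root} and Section \ref{s:index}, root groups of rank at most
$n-2$ have almost fixed points in $X$. In view of Lemma \ref{l:ext}, it remains
to treat $R^{a_n}(K_{n-1})$ and $L^{a_n}(K_{n-1})$.

Fix $\e>0$, and let $\cC_1=(D_\e(\rho_{nj}))_{j<n}$ and
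$\cC_2=(D_\e(\lambda_{nj}))_{j<n}$. If one member is deleted from each family,
then the Nielsen transformations that remain generate a product of two commuting
root groups of rank $n-2$. This product has almost fixed points, by Lemma
\ref{l:ext}. So Lemma \ref{l:helly} applies with $k_1=k_2=n-2$, and one of the
two families has a common point. The element of $\SAut(F_n)$ that inverts $a_1$
and $a_n$ interchanges the families, so both have common points.
\end{proof}

\noindent{\em Proof of Theorem \ref{t:global}.}
A group with a finite orbit has a fixed point, so it is enough to consider
$\SAut(F_n)$. By \eqref{e:comm}, this group is generated by
$$\Sigma=\{\rho_{i+1,i},\ \lambda_{i+1,i}\mid i\in\Z/n\}.$$
Let it act on a complete $\CAT$ space $X$ with $\dim X\le n-2$, and note that
$n-2<2n-4$. For $\e>0$, consider the $n$ sets
$C_i=D_\e(\rho_{i+1,i})\cap D_\e(\lambda_{i+1,i})$. The generators with $i\ne j$
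lie in the triangular group of the ordered basis $(a_{j+1},a_{j+2},\dots,a_j)$,
so $\bigcap_{i\ne j}C_i\neq\emptyset$ by Lemma \ref{l:tri}. Lemma \ref{l:helly},
with $r=1$ and $k_1=n-1$, shows that $\bigcap_iC_i\neq\emptyset$. Thus
$\SAut(F_n)$ has almost fixed points in {\em every} action on a complete $\CAT$
space of dimension at most $n-2$.

We conclude with a standard rescaling argument (cf.~\cite{shalom}, Lemma 6.3).
Suppose that there is no fixed point in $X$, so that
$\delta(x)=\max_{g\in\Sigma}d(x,gx)$ is everywhere positive. For each $k\ge1$
there is a point $x_k$ such that $\delta\ge\delta(x_k)/2$ on the ball of radius
$k\delta(x_k)$ about $x_k$. For otherwise we could construct a sequence $(y_j)$
with $\delta(y_{j+1})<\delta(y_j)/2$ and $d(y_j,y_{j+1})\le k\delta(y_j)$, and it
would converge to a fixed point. Now $\SAut(F_n)$ acts on the ultralimit of the
pointed spaces $(X,\,d/\delta(x_k),\,x_k)$, which is a complete $\CAT$ space of
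dimension at most $n-2$. Each of its points is moved at least $1/2$ by some
element of $\Sigma$. This contradicts the previous paragraph. \qed

\section{Finite images in mapping class groups}

We shall use two known facts. First, $\Mod(S)$ acts by semisimple isometries on
the Weil--Petersson completion of Teichm\"uller space, which is a complete
$\CAT$ space, and the elliptic elements are the roots of (possibly trivial)
multi-twists (\cite{mcg}, Theorem A). Secondly, $\Mod(S)$ has a subgroup $\Pi$
of finite index consisting of pure mapping classes, and any subgroup of $\Pi$
whose elements are all roots of multi-twists consists of multi-twists about a
single system of disjoint curves (\cite{ivanov}, Chapter 7).

\medskip

\noindent{\em Proof of Theorem \ref{t:mcg}.}
Write $G=\Aut(F_n)$, and choose a normal subgroup $\G_0$ of finite index $p$ in
$G$ with $\G_0\subset f^{-1}(\Pi)$. For $\gamma\in G$ and $h\in\G_0$, put
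$f_\gamma(h)=f(\gamma h\gamma^{-1})$. The group $N=\bigcap_\gamma\ker f_\gamma$
is normal in $G$ and is contained in $\ker f$. So it suffices to show that $H$
has finite image in $G/N$.

Let $M$ be the set of those $h\in\G_0$ for which every $f_\gamma(h)$ is a
multi-twist. By the facts above and Section \ref{s:index}, $M$ contains each
element of $\G_0$ that has zero translation length in all actions of $G$ on
complete $\CAT$ spaces. A multi-twist is determined by its vector of exponents,
a finitely supported function on the set of isotopy classes of essential simple
closed curves. Write $(\,\cdot\,,\cdot\,)$ for the standard inner product of
these vectors, and for $h,h'\in M$ define
$$\langle h,h'\rangle=\sum_{\gamma\in\G_0\backslash G}
\big(f_\gamma(h),f_\gamma(h')\big).$$
This does not depend on the choice of coset representatives, and it is invariant
under simultaneous conjugation by $G$. It is additive in each variable on any
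subgroup contained in $M$. Also, $\langle h,h\rangle=0$ if and only if $h\in N$.

We first run a version of Gersten's argument with this pairing. The commuting
elements $t_i=\rho_{i1}^p$, for $i=2,3,4$, generate a subgroup contained in $M$,
by Lemma \ref{l:nielsen}. By Lemma \ref{l:conj}, the elements $t_i$, $t_it_j$
$(i\neq j)$ and $t_2t_3t_4$ are all conjugate, so they have the same square norm
$\nu$. From $t_it_j$ we get $2\langle t_i,t_j\rangle=-\nu$. From $t_2t_3t_4$ we
then get $\nu=3\nu-3\nu=0$. So $N$ contains the $p$-th power of every Nielsen
transformation.

Next, let $R^b(K)$ be a root group of rank at most $n-2$, and choose
$c\in\mathcal B$ distinct from $b$. The homomorphisms $R^b$ and $R^c$ are
conjugate, so $\G_0$ has the same preimage $K_0$ under both; it is normal and of
finite index in $K$. By Proposition \ref{p:root}, $R^b(K_0)R^c(K_0)\subset M$.
Fix $w\in K_0$, and consider the homomorphism
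$$\chi:K_0\to\R,\qquad \chi(u)=\langle R^b_w,R^c_u\rangle .$$
It is invariant under conjugation by $K$, because $R^c(K)$ commutes with
$R^b_w$. Composing with the transfer, we see that $[K:K_0]\chi$ extends to a
homomorphism $K\to\R$. By the previous paragraph, this extension kills the
$p$-th power of each basis element of $K$, so $\chi=0$. Since $R^b_wR^c_w$ and
$R^c_w$ are both conjugate to $R^b_w$, we obtain
$$\langle R^b_w,R^b_w\rangle=\langle R^b_wR^c_w,\,R^b_wR^c_w\rangle
=2\langle R^b_w,R^b_w\rangle ,$$
and hence $R^b_w\in N$.

Thus root groups of rank at most $n-2$ have finite image in $G/N$. By
\eqref{e:inner}, so does $\Inn(K)$ when $K$ has rank at most $n-2$. The set of
subgroups with finite image in $G/N$ therefore satisfies (S1) to (S4), and by
Proposition \ref{p:induct} it contains $H$. \qed

\begin{thebibliography}{99}

\bibitem{AG} N.~Avni and T.~Gelander, {\em Cosets with constant characteristic
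polynomial}, arXiv:2609.27204.

\bibitem{BL} A.~Balser and A.~Lytchak, {\em Centers of convex subsets of
buildings}, Ann. Global Anal. Geom. {\bf 28} (2005), 201--209.

\bibitem{BFH} M.~Bestvina, M.~Feighn and M.~Handel, {\em The Tits alternative for
${\rm Out}(F_n)$ II: a Kolchin type theorem}, Ann. of Math. {\bf 161} (2005),
1--59.

\bibitem{BHT} T.~E.~Brendle and H.~Hamidi-Tehrani, {\em On the linearity problem
for mapping class groups}, Algebr. Geom. Topol. {\bf 1} (2001), 445--468.

\bibitem{mcg} M.~R.~Bridson, {\em Semisimple actions of mapping class groups on
${\rm CAT}(0)$ spaces}, in: Geometry of Riemann surfaces, London Math. Soc.
Lecture Note Ser. 368, Cambridge Univ. Press, 2010, 1--14.

\bibitem{rhombic} M.~R.~Bridson, {\em The rhombic dodecahedron and semisimple
actions of ${\rm Aut}(F_n)$ on ${\rm CAT}(0)$ spaces}, Fund. Math. {\bf 214}
(2011), 13--25.

\bibitem{helly} M.~R.~Bridson, {\em Helly-type theorems, ${\rm CAT}(0)$ spaces,
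and actions of automorphism groups of free groups}, arXiv:2505.00943.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, {\em Metric spaces of non-positive
curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{BV} M.~R.~Bridson and K.~Vogtmann, {\em Automorphism groups of free
groups, surface groups and free abelian groups}, arXiv:math/0507612.

\bibitem{CL} P.-E.~Caprace and A.~Lytchak, {\em At infinity of finite-dimensional
${\rm CAT}(0)$ spaces}, Math. Ann. {\bf 346} (2010), 1--21.

\bibitem{farb} B.~Farb, {\em Group actions and Helly's theorem}, Adv. Math.
{\bf 222} (2009), 1574--1588.

\bibitem{FP} E.~Formanek and C.~Procesi, {\em The automorphism group of a free
group is not linear}, J. Algebra {\bf 149} (1992), 494--499.

\bibitem{gersten} S.~M.~Gersten, {\em The automorphism group of a free group is
not a ${\rm CAT}(0)$ group}, Proc. Amer. Math. Soc. {\bf 121} (1994), 999--1002.

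\bibitem{HIJKW} J.~Hou, H.~Izeki, R.~Ji, A.~Karlsson and Y.~Wu, {\em Torsion
subgroups and fixed-point rigidity in ${\rm CAT}(0)$ geometry},
arXiv:2603.26158.

\bibitem{HW} W.~Hurewicz and H.~Wallman, {\em Dimension theory}, Princeton Univ.
Press, 1941.

\bibitem{ivanov} N.~V.~Ivanov, {\em Subgroups of Teichm\"uller modular groups},
Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{KM} A.~Karlsson and G.~A.~Margulis, {\em A multiplicative ergodic
theorem and nonpositively curved spaces}, Comm. Math. Phys. {\bf 208} (1999),
107--123.

\bibitem{kleiner} B.~Kleiner, {\em The local structure of length spaces with
curvature bounded above}, Math. Z. {\bf 231} (1999), 409--456.

\bibitem{monod} N.~Monod, {\em Superrigidity for irreducible lattices and
geometric splitting}, J. Amer. Math. Soc. {\bf 19} (2006), 781--814.

\bibitem{RW} M.~Rodenhausen and R.~D.~Wade, {\em Centralisers of Dehn twist
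automorphisms of free groups}, Math. Proc. Cambridge Philos. Soc. {\bf 159}
(2015), 89--114.

\bibitem{schill} J.~Schillewaert, {\em A local-to-global fixed point theorem for
${\rm CAT}(0)$ spaces with a uniform elliptic gap}, arXiv:2610.41468.

\bibitem{shalom} Y.~Shalom, {\em Rigidity of commensurators and irreducible
lattices}, Invent. Math. {\bf 141} (2000), 1--54.

\bibitem{varghese} O.~Varghese, {\em Fixed points for actions of
${\rm Aut}(F_n)$ on ${\rm CAT}(0)$ spaces}, M\"unster J. Math. {\bf 7} (2014),
439--462.

\bibitem{ye} S.~Ye, {\em Rigidity of matrix group actions on ${\rm CAT}(0)$
spaces with possible parabolic isometries and uniquely arcwise connected
spaces}, arXiv:2002.05320.

\end{thebibliography}

\end{document}
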